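\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pord}{\pi^{\mathrm{ord}}}
\newcommand{\eps}{\varepsilon}
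\newcommand{\lb}{\mathsf b}
\newcommand{\lr}{\mathsf r}
\newcommand{\ltr}{\mathsf t}

\begin{document}

\title{Undecidability and transcendence of uniform Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergraph, uniform Tur\'an density, palette, undecidability}

\begin{abstract}
For $k\ge3$, let $\pi_{k-2}(F)$ denote the $(k-2)$-uniform Tur\'an density of a $k$-graph $F$. For $k=3$, this is the uniform Tur\'an density of Erd\H{o}s and S\'os. We prove that there is an absolute constant $c<1$ such that, for every $k\ge3$ and every rational $\alpha\in(c^k,1)$, no algorithm decides whether a given $k$-graph $F$ satisfies $\pi_{k-2}(F)=\alpha$.

This follows from a realization theorem: every polynomial-time computable number in $(c^k,1)$ is the $(k-2)$-uniform Tur\'an density of a single $k$-graph. In particular, some $3$-graph has transcendental uniform Tur\'an density, and every algebraic number in $(0,1)$ occurs for all large $k$. Finally, we show that every value attained by a finite family is attained by a single hypergraph in all sufficiently large uniformities.
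\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-uniform hypergraph}, or \emph{$k$-graph}, $H$ is given by a finite vertex set $V(H)$ and a set $E(H)$ of $k$-subsets of $V(H)$. The \emph{Tur\'an density} $\pi(\cF)$ of a family $\cF$ of $k$-graphs is the limit, as $n\to\infty$, of the largest edge density of an $n$-vertex $k$-graph containing no member of $\cF$. Throughout, forbidden families are nonempty and their members have at least one edge.

For a graph $F$, the theorem of Erd\H{o}s, Stone and Simonovits~\cite{ESi,ESt} gives $\pi(F)=1-1/(\chi(F)-1)$. Thus the density is rational and can be found by a finite computation. Both properties fail for hypergraphs. Baber and Talbot~\cite{BT} and Pikhurko~\cite{Pik} found finite families with irrational density. Li, Liu and Liu (see~\cite[Section~1]{LL1}) obtained transcendental values and undecidability for finite families. Li and Liu~\cite{LL1} then found a rational $\tau$ for which the equation $\pi(F)=\tau$ is undecidable for single $3$-graphs $F$.

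\subsection{Tur\'an problems under a uniform density condition}

Erd\H{o}s and S\'os~\cite{ESo} proposed to consider only host $3$-graphs whose edges are evenly spread. Reiher, R\"odl and Schacht~\cite{RRSm} extended this notion to every uniformity.

\begin{definition}
Let $k\ge3$. An $n$-vertex $k$-graph $H$ is \emph{$(d,\eta,k-2)$-dense} if every $(k-2)$-graph $G$ on $V(H)$ satisfies
\[
|\mathcal K_k(G)\cap E(H)|\ge d\,|\mathcal K_k(G)|-\eta n^k,
\]
where $\mathcal K_k(G)$ is the set of $k$-vertex cliques of $G$. The \emph{$(k-2)$-uniform Tur\'an density} $\pi_{k-2}(\cF)$ is the supremum of those $d$ for which there are arbitrarily large $\cF$-free $(d,\eta,k-2)$-dense $k$-graphs for every $\eta>0$.
\end{definition}

This parameter has been far more tractable than $\pi$. It is known that $\pi_1(K_4^{(3)-})=1/4$~\cite{GKV,RRSq}. Recently Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and Buci\'c~\cite{Buc} proved that $\pi_1(K_4^{(3)})=1/2$. Reiher, R\"odl and Schacht~\cite{RRSv} gave a finite criterion for the density to vanish, and they suggested that $\pi_{k-2}$ admits a theory somewhat like the one for graphs. Lin, Sun, Wang and Zhou~\cite{LSWZ} pursued this suggestion by means of palettes.

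\begin{definition}
A \emph{$k$-palette} $\sP=(\cC,\cT)$ consists of a finite nonempty set $\cC$ of colors and a set $\cT\subseteq\cC^k$ of \emph{admissible} tuples. Its density is $d(\sP)=|\cT|/|\cC|^k$. We say that $\sP$ \emph{colors} an ordered $k$-graph $F$ if there is a map $\varphi:\binom{V(F)}{k-1}\to\cC$ with
\[
\bigl(\varphi(e\setminus\{v_1\}),\dots,\varphi(e\setminus\{v_k\})\bigr)\in\cT
\quad\text{for every edge } e=\{v_1<\dots<v_k\}.
\]
It colors an unordered $k$-graph if it colors one of its orderings.
\end{definition}

The next theorem was proved by Lamaison~\cite{Lam} for single $3$-graphs, and in general in~\cite[Theorem~1.4]{LSWZ}.

\begin{theorem}[\cite{Lam,LSWZ}]\label{thm:palette}
For $k\ge3$, the value $\pi_{k-2}(\cF)$ is the supremum of $d(\sP)$ over the $k$-palettes $\sP$ that color no member of $\cF$.
\end{theorem}

Let $\Pi^{(k)}_{\rm u}\subseteq\Pi^{(k)}_{\rm u,fin}\subseteq\Pi^{(k)}_{{\rm u},\infty}$ be the sets of values of $\pi_{k-2}$ on single $k$-graphs, finite families and arbitrary families, respectively. Extending the work of Kr\'al', Ku\v{c}er\'ak, Lamaison and Tardos~\cite{KKLT}, the authors of~\cite{LSWZ} certified exact values by finitely many palettes. They placed six families of rational numbers in $\Pi^{(k)}_{\rm u}$, among them $(r-1)/r$. They also asked how to recognize the members of $\Pi^{(k)}_{\rm u}$, and which of the inclusions above are strict.

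More is known for families. King, Piga, Sales and Sch\"ulke~\cite{KPSS} showed that $\Pi^{(3)}_{\rm u,fin}$ contains the Lagrangian of every palette, and Liu and Pikhurko~\cite{LP} showed that it is dense in some interval. Li, Liu and Pikhurko~\cite{LLP} proved that $\Pi^{(3)}_{{\rm u},\infty}$ contains an interval ending at $1$. Li and Liu~\cite{LL2} proved that all values below $4k^{-k}$ are algebraic, and that $[4k^{-k},1)\subseteq\Pi^{(k)}_{{\rm u},\infty}$ for large $k$. The last two interval theorems need infinite families, and palette Lagrangians are algebraic. As far as we know, it remained possible that $\pi_{k-2}(\cF)$ is algebraic, and can be found exactly by an algorithm, for every finite $\cF$.

\subsection{Our results}

Our first theorem rules out an effective Erd\H{o}s--Stone--Simonovits theorem for $\pi_{k-2}$ in every uniformity. Below, $c\in(0,1)$ is an absolute constant, fixed in Section~\ref{sec:values}.

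\begin{theorem}\label{thm:undecidable}
Let $k\ge3$ and let $\alpha\in(c^k,1)$ be rational. There is an algorithm that turns a Turing machine $\mathsf M$ into a $k$-graph $F_{\mathsf M}$ such that
\begin{itemize}
\item if $\mathsf M$ does not halt on the empty input, then $\pi_{k-2}(F_{\mathsf M})=\alpha$;
\item if it halts, then $\pi_{k-2}(F_{\mathsf M})$ is transcendental and greater than $\alpha$.
\end{itemize}
Hence it is undecidable whether a given $k$-graph $F$ has $\pi_{k-2}(F)=\alpha$, whether $\pi_{k-2}(F)\le\alpha$, and whether $\pi_{k-2}(F)$ is rational.
\end{theorem}

For example, the equation $\pi_1(F)=(r-1)/r$ is undecidable for each large $r$, and $\pi_{k-2}(F)=1/2$ is undecidable for each large $k$.

We derive Theorem~\ref{thm:undecidable} from an effective form of the next result. A real number is \emph{polynomial-time computable} if a rational approximation with error at most $2^{-n}$ can be found in time polynomial in $n$. All real algebraic numbers have this property, and so do $1/e$, $\pi/4$ and $\ln 2$.

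\begin{theorem}\label{thm:values}
For every $k\ge3$, every polynomial-time computable number in $(c^k,1)$ belongs to $\Pi^{(k)}_{\rm u}$.
\end{theorem}

Thus each polynomial-time computable number in $(0,1)$ is the density of a single $k$-graph for all large $k$. Some computability assumption is necessary; see Section~\ref{sec:conclusion}. For $k=3$ we obtain single $3$-graphs with transcendental uniform Tur\'an density. No finite palette is extremal for such a $3$-graph, even if its colors are weighted. A $3$-graph without a finite extremal palette was announced earlier by Lamaison and Wu (see~\cite[Section~8]{KPSS}).

Our last result shows that finite families give no further values once the uniformity may grow.

\begin{theorem}\label{thm:finite}
If $\ell\ge3$ and $\alpha\in\Pi^{(\ell)}_{\rm u,fin}$, then $\alpha\in\Pi^{(k)}_{\rm u}$ for all sufficiently large $k$. In particular,
\[
\bigcup_{k\ge3}\Pi^{(k)}_{\rm u}=\bigcup_{k\ge3}\Pi^{(k)}_{\rm u,fin}.
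\]
\end{theorem}

The closest earlier work is~\cite{LL1}, on the classical density. Two of our ingredients appear there. One is to store a computation in a sparse structure in which every missing incidence costs density. The other is to merge finitely many obstructions by a categorical product. The uniform setting has an additional difficulty: two edges share at most one $(k-1)$-set and are read in a common vertex order, so a forbidden hypergraph excludes only very special configurations from a palette. We therefore work with a quadratic problem on labeled digraphs in which only simple acyclic patterns are forbidden. We evaluate its optimum exactly, as an infinite continued fraction whose digits are chosen by a program. The use of sparse perturbations of a quadratic form goes back to R\"odl and Sidorenko~\cite{RS}, and tuning a spectral quantity by pendant leaves goes back to Shearer~\cite{She}.

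\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. A \emph{homomorphism} $\sP\to\sP'$ is a map between the color sets that preserves admissible tuples. If one exists, then $\sP'$ colors everything that $\sP$ colors. The palette $\rev(\sP)$ is obtained by reversing all admissible tuples. The \emph{product} of palettes has the product of their color sets as its color set, and a tuple is admissible if it is admissible in every factor. For $W\subseteq\cC$, the subpalette induced on $W$ is $\sP[W]$. A \emph{weighting} of a palette is a probability vector $x$ on its colors, and $x(W)=\sum_{u\in W}x_u$. Tuples of colors carry the product weight.

For a set $\cO$ of ordered $k$-graphs, $\pord(\cO)$ is the supremum of $d(\sP)$ over the $k$-palettes that color no member of $\cO$ in its given order. We write $\pord(F)$ for $\pord(\{F\})$.

\subsection{Organization}

In Section~\ref{sec:orders}, we pass from ordered hypergraphs to single unordered ones and prove Theorem~\ref{thm:finite}. In Section~\ref{sec:transfer}, we realize extremal problems on labeled digraphs by ordered $3$-graphs. In Section~\ref{sec:compute}, we construct and solve a labeled digraph problem that runs a given program. Theorems~\ref{thm:undecidable} and~\ref{thm:values} are proved in Section~\ref{sec:values}, and Section~\ref{sec:conclusion} contains remarks and problems.

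\section{Reducing ordered hypergraphs to a single hypergraph}\label{sec:orders}

In this section, we show that any set of orderings of one $k$-graph can be replaced by a single unordered $k$-graph. The argument adapts the random constructions of~\cite{KKLT} and~\cite[Section~5]{LSWZ}. It uses the following consequence of a theorem of Fishburn and Graham.

\begin{lemma}[\cite{FG}]\label{lem:FG}
For all $n,t$ there is $R$ with the following property. For every linear order $\prec$ on $[R]^t$, there are $n$-sets $I_1,\dots,I_t\subseteq[R]$ and an index $i\in[t]$ such that, on $I_1\times\dots\times I_t$, either $\prec$ or its reverse puts $x$ before $y$ whenever $x_i<y_i$.
\end{lemma}

\begin{lemma}\label{lem:orders}
Let $k\ge3$, and let $\cO$ be a nonempty set of orderings of one $k$-graph $G$. One can compute a $k$-graph $F$ with $\pi_{k-2}(F)=\pord(\cO)$.
\end{lemma}

\begin{proof}
Let $G'$ consist of two disjoint copies of $G$, and let $n=|V(G')|$. For each pair $(<,<')\in\cO^2$, order $G'$ by listing the first copy according to $<$ and then the second according to the reverse of $<'$. Call the resulting orders $<_1,\dots,<_t$. The set of ordered $k$-graphs $(G',<_i)$ is closed under reversal up to isomorphism. A palette $\sP$ colors one of them if and only if each of $\sP$ and $\rev(\sP)$ colors a member of $\cO$.

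Take $R$ from Lemma~\ref{lem:FG} and let $N$ be large. Greedily choose $\Omega(N^2)$ subsets of $[N]$ of size $R^t$, called blocks, any two of which share at most one point. Identify each block with $[R]^t$. Given linear orders $\prec_1,\dots,\prec_t$ on $[N]$, call a block \emph{good} if $x_i<y_i$ implies $x\prec_i y$ for all $i$ and all $x,y$ in the block. For random orders, a block is good with probability at least $(R^t!)^{-t}$. So we may fix orders with $\Omega(N^2)$ good blocks.

In each good block, independently choose a uniformly random map $V(G')\to[R]^t$ among those whose $i$-th coordinate is strictly increasing along $<_i$ for every $i$. Let $F$ be the union of the resulting copies of $G'$. Fix a linear order $\prec$ on $[N]$. In each good block, one of the permitted maps has its image in the subgrid given by Lemma~\ref{lem:FG}. If this map is chosen, then $\prec$ induces on the copy some $<_i$ or its reverse. The probability that this happens in no good block is $e^{-\Omega(N^2)}$. Since there are only $N!$ orders, we may fix $F$ so that every $\prec$ has such a copy. A configuration with these properties can be found by exhaustive search.

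If $\sP$ colors $F$, it therefore colors some $(G',<_i)$. Conversely, if $\sP$ colors $(G',<_i)$, then it colors $(F,\prec_i)$, because distinct copies share no $(k-1)$-set. Since $d(\rev(\sP))=d(\sP)$, the lemma follows from Theorem~\ref{thm:palette}.
\end{proof}

Let $G$ be an ordered $\ell$-graph, let $k\ge\ell$, and let $0\le j\le k-\ell$. Form the ordered $k$-graph $S_j(G)$ by adding the same $k-\ell$ new vertices to every edge, with $j$ of them placed before $V(G)$ and the rest after it. The underlying $k$-graph does not depend on $j$. For a $k$-palette $\sP$, let $\sP_j$ be the $\ell$-palette obtained by projecting its admissible tuples to the coordinates $j+1,\dots,j+\ell$. A $(k-1)$-subset of an edge that omits a new vertex lies in no other edge. Hence
\begin{equation}\label{eq:susp}
\sP\text{ colors }S_j(G)\quad\Longleftrightarrow\quad\sP_j\text{ colors }G.
\end{equation}
Moreover, for $m\ell\le k$ we have
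\begin{equation}\label{eq:blocks}
d(\sP)\le\prod_{i=0}^{m-1}d(\sP_{i\ell}).
\end{equation}

\begin{corollary}\label{cor:power}
Given an ordered $3$-graph $G$ and integers $m\ge1$ and $k\ge3m$, one can compute a $k$-graph $F$ with $\pi_{k-2}(F)=\pord(G)^m$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:orders} to $\cO=\{S_{3i}(G):0\le i<m\}$. By~\eqref{eq:susp} and~\eqref{eq:blocks}, we have $\pord(\cO)\le\pord(G)^m$. For the reverse inequality, take a $3$-palette that does not color $G$, impose it on each of the first $m$ disjoint triples of consecutive coordinates, and leave the other coordinates free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
A single edge has density $0$, so let $\alpha=\pi_{\ell-2}(\cF)>0$ with $\cF$ finite. Let $G_1,\dots,G_t$ be all orderings of the members of $\cF$, and suppose that each has at most $E$ edges. Choose $m$ with $\alpha^{1/m}>1-1/E$, and let $k\ge m\ell$. For $i\in[t]$ and $0\le j<m$, place $S_0(G_i)$ and all $S_{j\ell}(G_{i'})$ with $i'\ne i$ side by side. This defines a set $\cO$ of orderings of one $k$-graph.

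Suppose that $d(\sP)>\alpha$. Then $\sP_0$ colors some $G_i$ by Theorem~\ref{thm:palette}. By~\eqref{eq:blocks}, some $\sP_{j\ell}$ has density greater than $1-1/E$, and a random coloring shows that it colors every $G_{i'}$. So $\sP$ colors a member of $\cO$. On the other hand, take an $\ell$-palette that colors no $G_i$ and append $k-\ell$ free coordinates. The result has the same density and colors no member of $\cO$. Thus $\pord(\cO)=\alpha$, and Lemma~\ref{lem:orders} applies.
\end{proof}

\section{Reducing labeled digraph problems to ordered $3$-graphs}\label{sec:transfer}

In this section, we embed an extremal problem with finitely many forbidden labeled digraphs into the problem of one ordered $3$-graph. All palettes in this section are $3$-palettes.

\subsection{Labeled digraphs}

Fix disjoint finite sets $\Theta$ of \emph{types} and $\Sigma$ of \emph{labels}.

\begin{definition}
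A \emph{labeled digraph} $H$ has a vertex set $V(H)$, a type in $\Theta$ for each vertex, and a set $A_\sigma\subseteq V(H)^2$ of \emph{$\sigma$-arcs} for each $\sigma\in\Sigma$. Loops are allowed. A \emph{pattern} is a finite labeled digraph with at least one arc, with no loop or directed cycle, with at most one arc between any two vertices, and whose underlying graph is $2$-degenerate. For a set $\cG$ of patterns, $H$ is \emph{$\cG$-free} if no member of $\cG$ has a homomorphism to $H$, that is, a map preserving types and labeled arcs.
\end{definition}

For $\mu\in\mathbb R_{\ge0}^{\Theta\cup\Sigma}$, define
\begin{equation}\label{eq:cost}
\cost_\cG(\mu)=\inf_{H,x}\ \sum_{\sigma\in\Sigma}\mu_\sigma\sum_{(u,v)\in V(H)^2\setminus A_\sigma}x_ux_v .
\end{equation}
Here $H$ is finite and $\cG$-free, and $x\ge0$ gives total weight $\mu_\theta$ to the vertices of each type $\theta$. Rescaling the weights shows that $\cost_\cG$ is nondecreasing in each coordinate and homogeneous of degree $3$. Clearly $0\le\cost_\cG(\mu)\le\|\mu\|_1^3$.

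Fix a vector $a$ of positive integers indexed by $\Theta\cup\Sigma$, and put $C=\|a\|_1^3$. For large $q$, fix disjoint sets $J_\xi\subseteq[q]$ with $|J_\xi|=a_\xi\lfloor q^{1/3}\rfloor$ for $\xi\in\Theta\cup\Sigma$. For a probability vector $m$ on $[q]$, let $\mu(m)_\xi=\sum_{i\in J_\xi}m_i$, and set
\[
\Psi(m)=\sum_{i=1}^q m_i^2+\cost_\cG(\mu(m)),\qquad \beta=\beta_q(\cG)=\inf_m\Psi(m).
\]

\begin{theorem}\label{thm:transfer}
There is $q_0=q_0(a)$ such that, for every $q\ge q_0$ and every finite nonempty set $\cG$ of patterns, one can compute an ordered $3$-graph $F$ with $\pord(F)=1-\beta_q(\cG)$.
\end{theorem}

It is essential that $q_0$ does not depend on $\cG$. For the rest of the section, $q$ is large in terms of $a$, and each $o(1)$ tends to zero as $q\to\infty$, uniformly in $\cG$.

\begin{lemma}\label{lem:balance}
We have $\beta=1/q+(\cost_\cG(a)+o(1))/q^2$ and $\beta\le1/(q-C)$. If $\Psi(m)\le\beta+q^{-3}$, then $m_i=(1+o(1))/q$ for every $i\in[q]$.
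\end{lemma}

\begin{proof}
The uniform vector gives
\begin{equation}\label{eq:betaup}
\beta\le\frac1q+\frac{\cost_\cG(a)}{q^2}\le\frac1q+\frac C{q^2}\le\frac1{q-C}.
\end{equation}
Suppose that $\Psi(m)\le\beta+q^{-3}$, and write $m_i=1/q+e_i$. Since $\sum m_i^2=1/q+\|e\|_2^2$, we get $\|e\|_2^2\le(C+1)/q^2$. By the Cauchy--Schwarz inequality, $\mu(m)_\xi=(1+o(1))a_\xi q^{-2/3}$. Monotonicity and homogeneity now give
\[
\Psi(m)=\frac1q+\|e\|_2^2+\frac{\cost_\cG(a)+o(1)}{q^2}.
\]
Comparison with~\eqref{eq:betaup} yields $\|e\|_2=o(1/q)$ and the formula for $\beta$.
\end{proof}

\subsection{Legal maps and rich palettes}

Let $\sP=(\cC,\cT)$. We write $v\to z$ if $(u,v,z)\in\cT$ for some $u$. Two colors $v,z$, possibly equal, are \emph{joined} if $v\to z$ or $z\to v$. The \emph{deficiency} of a weighting is the total weight of the inadmissible triples.

\begin{definition}
A map $g:\cC\to[q]$ is \emph{proper} if joined colors have different values. It defines a labeled digraph $H(\sP,g)$ as follows. The vertices of type $\theta$ are the colors in $g^{-1}(J_\theta)$, and a pair $(u,v)$ of vertices is a $\sigma$-arc if $(u,v,z)\in\cT$ for some $z\in g^{-1}(J_\sigma)$. The map $g$ is \emph{legal} if it is proper and $H(\sP,g)$ is $\cG$-free.
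\end{definition}

Legal maps pull back along palette homomorphisms. In particular, they restrict to subpalettes.

\begin{lemma}\label{lem:legal}
If $g$ is legal and $x$ is a weighting, then the deficiency of $x$ is at least $\Psi(m)$, where $m_i=x(g^{-1}(i))$. Moreover, there are palettes with a legal map and with density arbitrarily close to $1-\beta$.
\end{lemma}

\begin{proof}
The triples $(u,v,z)$ with $g(v)=g(z)$ are inadmissible and have weight $\sum m_i^2$. Also inadmissible are the triples in which $u,v$ are vertices of $H(\sP,g)$, $g(z)\in J_\sigma$ and $(u,v)\notin A_\sigma$. These have weight at least $\cost_\cG(\mu(m))$. The two kinds are disjoint because the sets $J_\xi$ are disjoint. This proves the first assertion.

For the second, take $m$ with $\Psi(m)$ close to $\beta$, and take $(H,x)$ nearly attaining $\cost_\cG(\mu(m))$. For each vertex $v$ of type $\theta$ and each $i\in J_\theta$, create a color $(v,i)$ of weight $x_vm_i/\mu(m)_\theta$. For every $i\in[q]$ outside the sets $J_\theta$ with $\theta\in\Theta$, create a color $i$ of weight $m_i$. Let $g$ send each color to its index $i$. Declare a triple inadmissible exactly when its last two colors have the same index, or it equals $((u,i),(v,i'),z)$ with $z\in J_\sigma$ and $(u,v)\notin A_\sigma$. Then $H(\sP,g)$ maps homomorphically to $H$, so $g$ is legal, and the deficiency is close to $\beta$. Finally, replace each color by a number of clones roughly proportional to its weight.
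\end{proof}

We want a single palette that has no legal map but maps to every palette of density greater than $1-\beta$. It will be a product of palettes of the following kind. Put
\[
r=q-C,\qquad s=\lfloor q/3\rfloor,\qquad L=3(C+19).
\]

\begin{definition}
An \emph{anchor} is a sequence of colors $v_1,\dots,v_r,w_1,\dots,w_L$, not necessarily distinct, such that
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} $v_i\to v_j$ whenever $i<j$, and whenever $i,j\in[s]$ are distinct;
\item\label{A2} $v_i\to w_l$ and $w_l\to v_i$ for all $i\in[s]$ and $l\in[L]$;
\item\label{A3} $(w_l,w_{l'},w_{l''})$ is admissible for all distinct $l,l',l''\in[L]$.
\end{enumerate}
A palette is \emph{rich} if it has an anchor and a weighting such that
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} the ordered pairs of colors that are not joined have weight at most $1/(r-1)$;
\item\label{R2} for every color $u$, the colors not joined to $u$ have weight at most $2/q$.
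\end{enumerate}
\end{definition}

\begin{lemma}[Bounded obstruction lemma]\label{lem:bounded}
One can compute $N=N(q,\cG)$ such that every palette of density greater than $1-\beta$ has a rich subpalette with at most $N$ colors and with no legal map.
\end{lemma}

\begin{lemma}[Product lemma]\label{lem:product}
If a product of finitely many rich palettes has a legal map, then so does one of its factors.
\end{lemma}

These lemmas are proved in the next two subsections. We first deduce Theorem~\ref{thm:transfer} from them. We use the Ramsey theorem for ordered structures of Ne\v{s}et\v{r}il and R\"odl and of Abramson and Harrington. Applied once for each color, it takes the following form.

\begin{theorem}[\cite{AH,NR}]\label{thm:NR}
Let $B$ be a finite ordered complete graph whose edges are colored from a finite set $\cC$, and let $q\in\mathbb N$. There is a finite ordered complete graph $B^*$ with a coloring $\chi:E(B^*)\to\cC$ such that the following holds. For every $\psi:E(B^*)\to[q]$, there are a map $h:\cC\to[q]$ and an order- and color-preserving copy of $B$ on which $\psi=h\circ\chi$.
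\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\sQ$ be the product of all rich palettes, up to isomorphism, that have at most $N$ colors and no legal map. By Lemma~\ref{lem:bounded}, $\sQ$ maps to every palette of density greater than $1-\beta$. By Lemma~\ref{lem:product}, it has no legal map.

A \emph{realization} of $G\in\cG$ is a map $\phi$ from the vertices and arcs of $G$ to the colors of $\sQ$ such that $(\phi(u),\phi(v),\phi(e))$ is admissible for each arc $e=(u,v)$. Its \emph{cone} is the following ordered graph with colored edges. Order $V(G)$ so that all arcs point backwards, and add a last vertex $z$. Give each edge $uz$ the color $\phi(u)$, and for each arc $e=(u,v)$ give $uv$ the color $\phi(e)$. This is possible because $G$ is acyclic and has at most one arc on each pair.

Let $B$ contain disjoint cones of all realizations of all members of $\cG$. Let it also contain, for each admissible triple of $\sQ$, a triangle $z_1<z_2<z_3$ whose edges $z_2z_3,z_1z_3,z_1z_2$ carry this triple. Color the remaining pairs arbitrarily. Take $(B^*,\chi)$ from Theorem~\ref{thm:NR}. Let $F$ be the ordered $3$-graph on $V(B^*)$ whose edges are the triples $z_1<z_2<z_3$ for which $(\chi(z_2z_3),\chi(z_1z_3),\chi(z_1z_2))$ is admissible in $\sQ$. Then $\sQ$ colors $F$, so $\pord(F)\le1-\beta$.

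Suppose that a palette $\sP$ with a legal map $g$ colors $F$ through $\varphi$. On some copy of $B$ we have $g\circ\varphi=h\circ\chi$. The triangles of $B$ show that $h$ is proper on $\sQ$. Since $h$ is not legal, some $G\in\cG$ maps to $H(\sQ,h)$. Choosing a witnessing third color for each arc gives a realization of $G$. On its cone, $u\mapsto\varphi(uz)$ is a homomorphism from $G$ to $H(\sP,g)$, a contradiction. So $\pord(F)\ge1-\beta$ by Lemma~\ref{lem:legal}.

Richness is decidable by the decision procedure for the reals (see~\cite{Ren}). Legal maps and $B^*$ can be found by exhaustive search. Hence $F$ is computable.
\end{proof}

\subsection{Bounded obstruction lemma}

Given a weighting and a color $u$, let $b_j(u)$ be the probability that a triple is inadmissible when $u$ is its $j$-th entry and the other two entries are independent random colors. Put $b(u)=b_1(u)+b_2(u)+b_3(u)$.

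\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Let $d(\sP)>1-\beta$. Choose a weighting $x$ of minimum deficiency $p$, and delete the colors of weight zero. Then $p<\beta\le1/r$, and Lagrange multipliers give $b(u)=3p$ for every color $u$. By Lemma~\ref{lem:legal}, $\sP$ has no legal map.

\begin{claim}\label{cl:anchor}
The palette $\sP$ has an anchor.
\end{claim}

\begin{proof}
Choose a weighting $y$ that minimizes the weight $p'$ of the ordered pairs $(v,z)$ with $v\not\to z$. Then $p'\le p<1/r$, and every $v$ in the support of $y$ satisfies
\[
y(\{z:v\not\to z\})+y(\{z:z\not\to v\})=2p'.
\]
Given $j$ colors of the support, a $y$-random color thus misses on average $2jp'$ of the $2j$ possible relations to and from them. We can therefore greedily choose a sequence of $r$ colors in which each term misses at most one relation with the earlier terms, and the first $\lceil r/2\rceil$ terms miss none.

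Any two terms are joined. The pairs of terms related in only one direction form a forest with at least $r/2$ components. Orient its edges according to $\to$, and choose a source in each component. Each chosen source $v$ satisfies $v\to z$ for all other terms $z$.

Now sample $w_1,\dots,w_L$ independently according to $x$. Property~\ref{A3} fails with probability at most $L^3p<1/2$. The expected number of chosen sources that miss a relation to or from some $w_l$ is at most $3pLr\le3L$. So there is an outcome satisfying~\ref{A3} with at most $6L$ such sources. As $r/2-6L\ge s$, we may let $v_1,\dots,v_s$ be other chosen sources. List the remaining terms after them in a topological order of the forest.
\end{proof}

\begin{claim}\label{cl:sample}
There is a computable increasing function $N_0$, independent of $\sP$, such that every set $W$ of colors lies in a rich induced subpalette $\sP_W$ with at most $N_0(|W|)$ colors. Moreover, $\sP_W$ has a weighting of deficiency at most $p+q^{-3}$ under which $b(u)\le3p+q^{-3}$ for all its colors $u$.
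\end{claim}

\begin{proof}
Add to $W$ an anchor, and a witnessing first color for each relation in~\ref{A1} and~\ref{A2}. Then add $n$ independent samples from $x$, and use their empirical distribution as the weighting. Changing one sample changes the deficiency, and $b(u)$ for a fixed $u$, by $O(1/n)$. Their expectations are $p+O(1/n)$ and $3p+O(1/n)$. The same holds for a sampled color $u$ after conditioning on that sample. By the bounded differences inequality, the required estimates fail with probability at most $(|W|+O(q^2)+n)e^{-\Omega(nq^{-6})}$ for large $n$. This is less than $1$ for an explicit $n$. The estimates imply~\ref{R1}, since $p+q^{-3}\le1/(r-1)$. They imply~\ref{R2}, since the colors not joined to $u$ have weight at most $(b_2(u)+b_3(u))/2$.
\end{proof}

Let $\ell$ be the largest total number of vertices and arcs of a member of $\cG$. Put $n_1=q!\,\ell$ and $N=N_0(n_1^2N_0(2))$. Suppose for a contradiction that all rich subpalettes with at most $N$ colors have legal maps.

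\begin{claim}\label{cl:kernel}
For any colors $u,v$, either all legal maps $g$ on $\sP_{\{u,v\}}$ satisfy $g(u)=g(v)$, or none does.
\end{claim}

\begin{proof}
We work in $\sP_{\{u,v\}}$ with the weighting of Claim~\ref{cl:sample}. Let $g$ be legal. By Lemmas~\ref{lem:legal} and~\ref{lem:balance}, every fiber of $g$ has weight $(1+o(1))/q$. Let $Z(u)$ be the set of colors not joined to $u$. It contains the fiber of $u$. As $g$ is proper, $b_1(u)\ge1/q$. So $Z(u)$ has weight at most $(b(u)-1/q)/2\le(1+o(1))/q$, and it differs from the fiber of $u$ by weight $o(1/q)$. The same is true of $v$. Hence $g(u)=g(v)$ if and only if $Z(u)\cap Z(v)$ has weight at least $1/(2q)$. This condition does not involve $g$.
\end{proof}

Write $u\equiv v$ in the first case of Claim~\ref{cl:kernel}. Let $|W|\le n_1$. The palettes $\sP_{\{u,v\}}$ with $u,v\in W$ have at most $n_1^2N_0(2)$ colors in total, so they lie in a subpalette with a legal map. Consequently,
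\begin{equation}\label{eq:local}
\sP[W]\text{ has a legal map $g$ such that }g(u)=g(v)\Longleftrightarrow u\equiv v .
\end{equation}
Applying this to sets of at most $q+1$ colors, we see that $\equiv$ is an equivalence relation with at most $q$ classes, and that joined colors are inequivalent.

There are at most $q!$ maps $\cC\to[q]$ whose nonempty fibers are the classes of $\equiv$. Each is proper but not legal. So each admits a homomorphism from a member of $\cG$, witnessed by at most $\ell$ colors. Let $W$ be the union of these witnesses. The legal map in~\eqref{eq:local} extends to one of our maps, whose witness lies in $W$. This is a contradiction.
\end{proof}

\subsection{Product lemma}

The first step of the proof is a variant of the theorem of Greenwell and Lov\'asz~\cite{GL} on colorings of powers of a clique; see also~\cite{BG}. We include the short argument.

\begin{proof}[Proof of Lemma~\ref{lem:product}]
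Let $h$ be a legal map on a product of $t\ge2$ rich palettes, and fix an anchor in each factor. The relation $\to$ holds in a product exactly when it holds in every factor. So the anchors combine diagonally into an anchor of any subproduct.

Identify $z\in[s]^t$ with the color whose $i$-th entry is the term $v_{z_i}$ of the $i$-th anchor. By~\ref{A1}, points of $[s]^t$ that differ in every coordinate have different values under $h$. The diagonal terms $v_{s+1},\dots,v_r$ have $r-s$ distinct values, none of which occurs on $[s]^t$. Hence $h$ takes at most $s+C$ values on $[s]^t$.

For $I\subseteq[t]$, let $h_I$ be the $s\times s$ matrix whose $(j,j')$-entry is the value at the point equal to $j$ on $I$ and to $j'$ elsewhere. Call $I$ \emph{decisive} if every row of $h_I$ contains a repeated value.

\begin{claim}
Some singleton is decisive.
\end{claim}

\begin{proof}
A value repeated in a row of $h_I$ occurs in no other row. So if $C+1$ rows contain repetitions, then each other row has at most $s-1$ values available, and all rows contain repetitions. The same holds for columns. It is impossible that all rows and all columns contain repetitions, as this needs $2s$ values. It is also impossible that at most $C$ rows and at most $C$ columns do, as the remaining $(s-C)^2$ or more entries would be distinct. Thus exactly one of $I$ and its complement is decisive. In particular, $[t]$ is decisive and $\emptyset$ is not.

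Suppose that a minimal decisive set has at least two elements. Split it into nonempty sets $I_1,I_2$, and let $I_3$ be its complement. Then $[t]\setminus I_l$ is decisive for each $l\in[3]$. Let $f(z_1,z_2,z_3)$ be the value of $h$ at the point equal to $z_l$ on $I_l$. For each $l$, at least $s$ values of $f$ are repeated on a line in direction $l$ through a diagonal point of $[s]^3$. So all but at most $3C$ values have this property for all three $l$.

Consider such a value, and let its three lines pass through the points $(j_l,j_l,j_l)$. A point $z$ with this value agrees in some coordinate with each of two points on the $l$-th line. Hence a coordinate of $z$ other than the $l$-th equals $j_l$. It follows that at least two coordinates of $z$ lie in $\{j_1,j_2,j_3\}$, so the value is taken at most $27s$ times. Any value is taken at most $s^2$ times, since it occurs at most once on each cyclic translate of the diagonal. Therefore $s^3\le27s(s+C)+3Cs^2$, which is false for large $q$.
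\end{proof}

Let $\sP$ be the factor given by a decisive singleton. Let $v_1,\dots,v_r$ be the first part of its anchor, and let $x$ be its weighting. Let $y_1,\dots,y_r,w_1,\dots,w_L$ be the anchor of the product of the other factors. The \emph{row} of a color $u$ of $\sP$ is the sequence $h(u,y_1),\dots,h(u,y_s)$. A value is \emph{dominant} for $u$ if it is repeated in this row. By~\ref{A1} and~\ref{A2},
\begin{equation}\label{eq:dominant}
\begin{gathered}
\text{if $u$ and $u'$ are joined, then no value dominant for $u'$}\\
\text{occurs in the row of $u$ or among $h(u,w_1),\dots,h(u,w_L)$.}
\end{gathered}
\end{equation}

Each of $v_1,\dots,v_s$ has a dominant value. Suppose that $s<j\le r$ and that $v_1,\dots,v_{j-1}$ have dominant values; choose one for each. They are distinct by~\eqref{eq:dominant}. The $r-j$ values $h(v_l,y_l)$ with $l>j$ are distinct and occur in none of the rows of $v_1,\dots,v_j$. So the row of $v_j$ avoids $r-1$ values. Since $q-(r-1)<s$, the color $v_j$ has a dominant value too. By induction, $v_1,\dots,v_r$ have $r$ distinct dominant values.

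Let $U$ be the set of colors of $\sP$ that have a dominant value. The row of a color outside $U$ has $s$ distinct values. By~\eqref{eq:dominant}, this color is not joined to at least $s-C$ of the terms $v_j$. Hence~\ref{R2} gives $1-x(U)\le2/(s-C)\le7/q$. Partition $U$ into sets $U_1,\dots,U_q$ so that $i$ is dominant for all members of $U_i$. No two members of $U_i$, equal or not, are joined. Thus $\sum_i x(U_i)^2\le1/(r-1)$ by~\ref{R1}.

Let $u$ be any color of $\sP$. By~\ref{R2}, the sets $U_i$ that contain a color joined to $u$ have total weight at least $1-9/q$. By the Cauchy--Schwarz inequality, there are at least $(r-1)(1-9/q)^2\ge r-19$ such sets. So $h(u,w_l)$ takes at most $C+19$ values as $l$ varies, by~\eqref{eq:dominant}. Choose a value $g(u)$ and a three-element set $W(u)\subseteq[L]$ with $h(u,w_l)=g(u)$ for all $l\in W(u)$.

We show that $g$ is legal. For an admissible triple $(u,v,z)$ of $\sP$, choose distinct indices from $W(u)$, $W(v)$ and $W(z)$. By~\ref{A3}, they lift the triple to an admissible triple of the product. Hence $g(v)\ne g(z)$.

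Suppose that $\phi$ maps some $G\in\cG$ homomorphically to $H(\sP,g)$, and let $z_e$ be a third color witnessing the arc $e$. Since $G$ is $2$-degenerate, we can choose $l(v)\in W(\phi(v))$ so that adjacent vertices receive different indices. For each arc $e$, some index in $W(z_e)$ differs from those of both ends. By~\ref{A3}, the map $v\mapsto(\phi(v),w_{l(v)})$ is then a homomorphism from $G$ to the labeled digraph defined by $h$. This contradicts the legality of $h$.
\end{proof}

\section{Encoding computations in labeled digraphs}\label{sec:compute}

In this section, we construct finite sets of patterns whose cost is a prescribed continued fraction. Put
\[
M=10^4,\qquad D=10^7.
\]
A \emph{digit sequence} is a sequence $\bd=(d_1,d_2,\dots)$ with entries in $\{0,\dots,D\}$; we set $d_0=0$. It is \emph{efficient} if $d_n$ can be computed in time polynomial in $n$. When an efficient sequence or a polynomial-time computable number is the input of an algorithm, it is given by a program together with a polynomial bound on its running time.

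A \emph{word} is a finite string over $\{0,\dots,M-1\}$, and $\varnothing$ is the empty word. The \emph{profile} of a nonempty word records its first letter, its last letter, and whether all its letters are $0$. The empty word has a profile of its own. The profile of $ua$, for a letter $a$, is determined by $a$ and the profile of $u$. We use $2D+1$ \emph{marks} $\mathsf Y,\mathsf S_1,\dots,\mathsf S_D,\mathsf N_1,\dots,\mathsf N_D$.

The set $\Theta$ consists of a \emph{source} type $\mathsf{src}$, the \emph{leaf} types $1,\dots,D$, and one \emph{word} type for each pair formed by a profile and a set of marks. The labels are $\Sigma=\{\lb,\lr,\ltr\}$, for background, rotation and tree. Let
\[
\mu^0_\theta=1\quad(\theta\in\Theta),\qquad \mu^0_\lb=1,\qquad\mu^0_\lr=0.1,\qquad\mu^0_\ltr=2\cdot10^{-5},
\]
and let $\mathcal B$ be the box of all $\mu$ with $0.99\mu^0\le\mu\le1.01\mu^0$. For $\mu\in\mathcal B$, write
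\[
b=\mu_\lb,\quad w=\mu_\lr,\quad\tau=\mu_\ltr/2,\quad\zeta=\mu_{\mathsf{src}},\quad Z=\sum_{\theta\in\Theta}\mu_\theta,\quad\kappa=\tau^2/b .
\]
Put $\lambda_0=b$ and $\lambda_n=b-w-\kappa d_n$ for $n\ge1$. Then
\begin{equation}\label{eq:numbers}
\begin{gathered}
0.88\le\lambda_n\le1.01,\qquad (M+1)\tau\le0.11,\\
0.98\le10^6M\tau^2\le1.03,\qquad 0.97\le10^3\kappa D\le1.04 .
\end{gathered}
\end{equation}
Each map $y\mapsto1/(\lambda_n-M\tau^2y)$ sends $[0.9,1.2]$ into itself and has Lipschitz constant less than $1/2$ there. So there is a unique sequence in this interval with
\begin{equation}\label{eq:cf}
\gamma_n=\frac1{\lambda_n-M\tau^2\gamma_{n+1}}\qquad(n\ge0).
\end{equation}
Define
\[
f_\bd(\mu)=(w+2\tau)Z^2-\tau^2\zeta^2\gamma_0 .
\]

\begin{theorem}\label{thm:compute}
Given an efficient digit sequence $\bd$, one can compute a finite set $\cG_\bd$ of patterns such that $\cost_{\cG_\bd}(\mu)=f_\bd(\mu)$ for all $\mu\in\mathcal B$.
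\end{theorem}

The optimal digraph will be the tree of all words, with $d_n$ leaves attached to each word of length $n$. Additional leaves would lower the cost, and the marks $\mathsf N_i$ forbid them. A digraph can avoid these marks by omitting some vertices or arcs. We make this unprofitable by computing $d_n$ on words of length at most $n/2$, which carry much more weight.

\subsection{Rule systems}

A \emph{rule} is an expression
\begin{equation}\label{eq:rule}
X_1(v\omega_1),\dots,X_j(v\omega_j)\ \vdash\ X(\omega v)
\end{equation}
together with a set of permitted profiles for the variable word $v$. Here $j\ge0$, the symbols $X,X_l$ are marks, and $\omega,\omega_l$ are fixed nonempty words. A statement $X(u)$ is \emph{derivable} if it follows from finitely many applications of rules. The \emph{support} of an application of~\eqref{eq:rule} consists of all prefixes of the words $v\omega_l$ and of the words $\omega'v$, where $\omega'$ is a suffix of $\omega$. Prefixes and suffixes may be empty or the whole word. The support of a derivation is the union of the supports of its steps.

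\begin{lemma}\label{lem:rules}
Given an efficient digit sequence $\bd$, one can compute a finite set of rules with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item For a nonempty word $u$, the statement $\mathsf N_i(u)$ is derivable if and only if $i>d_{|u|}$.
\item There are sets $S(u)$ of words of length at most $|u|$ such that each derivable $\mathsf N_i(u)$ has a derivation supported in $S(u)$. For each $j\ge0$, every word $z$ lies in $S(u)$ for at most $(2j+1)M^{2j}$ words $u$ of length $|z|+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first use the mark $\mathsf Y$ to simulate a machine. By a theorem of Chandra, Kozen and Stockmeyer~\cite{CKS}, a property of $n$ that is decidable in time polynomial in $n$ is decided by an alternating Turing machine in space $O(\log n)$, with $n$ given in binary. We may assume that the machine has one tape, with at most $100$ tape symbols and with blank symbol $0$. Every state is existential or universal, and a universal state with no move accepts.

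For a constant $\ell$, we run this machine on a circular tape with $n-\ell$ blank cells and one end marker $\#$. It has an initial state $\sigma_{i,e}$ for each $i\in[D]$ and $e\in\{0,1\}$. From this state, it counts the blank cells in binary, adds $\ell$, and tests whether $i>d_{2n+1-e}$. A branch that runs out of space rejects. Thus acceptance always implies $i>d_{2n+1-e}$, and the converse holds for all $n$ beyond a computable bound $n_0>\ell$.

The number of states is $O(\ell)$. So for large $\ell$ we can encode the states $\sigma$ by distinct words $\langle\sigma\rangle$ of length $\ell-1$, using letters that are not tape symbols. A configuration is encoded by the cyclic word of length $n$ obtained by inserting $\langle\sigma\rangle$ before the scanned cell. A move replaces a factor $\omega=y\langle\sigma\rangle y'$, where $y,y'$ are tape symbols, by a word $\omega'$ of the same length.

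Include the rule $\mathsf Y(va)\vdash\mathsf Y(av)$ for each letter $a$. If $\sigma$ is existential, include $\mathsf Y(v\omega')\vdash\mathsf Y(\omega v)$ for each move from $\omega$. If $\sigma$ is universal, include one rule with conclusion $\mathsf Y(\omega v)$ whose premises are the statements $\mathsf Y(v\omega')$ for all moves from $\omega$. These rules preserve length. If $u$ encodes a configuration, then induction on derivations and on accepting computation trees shows that $\mathsf Y(u)$ is derivable exactly when the configuration is accepting.

We next distribute the results. For a nonempty word $u$, let $\nu(u)$ be the sum of its length and its number of trailing zeros. The intended meaning of $\mathsf S_i(u)$ is that $i>d_{\nu(u)+1}$, and that of $\mathsf N_i(u)$ is that $i>d_{|u|}$. Call $u$ \emph{terminal} if $u=a0^{n-1}$ for a letter $a$. In that case $\nu(u)=2n-e(a)$, where $e(0)=0$ and $e(a)=1$ for $a\ne0$. For all $i$ and all letters $a,a'$, include the rules
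\begin{align}
\mathsf Y(v\langle\sigma_{i,e(a)}\rangle\#)&\vdash\mathsf S_i(a0^{\ell-1}v)&&\text{if $v$ has no nonzero letter},\label{eq:r1}\\
\mathsf S_i(v0)&\vdash\mathsf S_i(aa'v)&&\text{if $a'v$ has a nonzero letter},\label{eq:r2}\\
\mathsf S_i(v1)&\vdash\mathsf N_i(aa'v)&&\text{for all $v$}.\label{eq:r3}
\end{align}
Finally, include the finitely many true statements $\mathsf S_i(u)$ with $u$ terminal and $|u|\le n_0$, and the true statements $\mathsf N_i(u)$ with $|u|=1$. These are rules without premises in which $v$ must be empty.

In~\eqref{eq:r2} we have $\nu(v0)=\nu(aa'v)$, and in~\eqref{eq:r3} we have $\nu(v1)+1=|aa'v|$. So only true statements $\mathsf S_i(u)$ and $\mathsf N_i(u)$ are derivable. Every true $\mathsf S_i(u)$ is derivable for terminal $u$, and then for all nonempty $u$ by~\eqref{eq:r2} and induction on the length. This gives (i).

For (ii), let $|u|=n$. Let $S(u)$ consist of all words of length at most $n/2$, together with the factors $z$ of the infinite word $u1000\cdots$ that have $|z|\le n$ and are preceded by at most $2(n-|z|)$ letters. This set suffices when $n=1$. For $n\ge2$, the derivation of $\mathsf N_i(u)$, read backwards, passes through words $u_0=u,u_1,u_2,\dots$, where $u_p$ is the factor of length $n-p$ preceded by $2p$ letters. These steps are supported on factors of the stated kind. They end at a terminal word with $\nu=n-1$, which has length $\lfloor n/2\rfloor$. The rest of the derivation uses no longer word.

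Now fix $z$, and let $n=|z|+j$. If $|z|\le n/2$, then there are only $M^n\le M^{2j}$ words of length $n$. Otherwise $z\in S(u)$ forces $z$ to be preceded by $p\le2j$ letters. For each $p$, at most $\max\{p,j\}\le2j$ letters of $u$ remain undetermined. The bound follows.
\end{proof}

\subsection{The forbidden patterns}

Fix the rules of Lemma~\ref{lem:rules}. We speak of source, leaf and word vertices according to their types. The profile, first and last letter, and marks of a word vertex are those recorded in its type. A \emph{root} is a word vertex with the profile of $\varnothing$. We write $u\rightsquigarrow v$ if there is a vertex $y$ with $u\xrightarrow{\lr}y$ and $v\xrightarrow{\ltr}y$.

Two vertices $y,y'$, possibly equal, are \emph{twins} if one of the following holds.
\begin{enumerate}[label={\rm(T\arabic*)}]
\item\label{T1} Each receives a $\ltr$-arc from some source vertex.
\item\label{T2} They receive $\ltr$-arcs from the same word vertex, and they are word vertices with the same last letter or leaves of the same type.
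\item\label{T3} They are word vertices with a common $\ltr$-out-neighbor, $\lr$-out-neighbor or $\lr$-in-neighbor.
\item\label{T4} The vertex $y$ is a root, and $y\xrightarrow{\ltr}u\rightsquigarrow y'$ for some $u$.
\item\label{T5} There are $u,u',v$ with $u\xrightarrow{\ltr}u'\rightsquigarrow y$ and $u\rightsquigarrow v\xrightarrow{\ltr}y'$, where $u'$ and $y'$ are word vertices with the same last letter.
\end{enumerate}
We impose three conditions on a labeled digraph.
\begin{enumerate}[label={\rm(C\arabic*)}]
\item\label{C1} Both ends of every $\lr$-arc are non-root word vertices. Every $\ltr$-arc is of one of three kinds: from a source vertex to a root; from a vertex with the profile of some word $u$ to one with the profile of some $ua$; or from a non-root word vertex without the mark $\mathsf N_i$ to a leaf of type $i$.
\item\label{C2} There is no arc between twins. In particular, a vertex that is its own twin has no loop.
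\item\label{C3} Consider a rule~\eqref{eq:rule} with $\omega=a_1\cdots a_p$. Suppose that $u_0\rightsquigarrow\dots\rightsquigarrow u_p$ are word vertices, that $u_{i-1}$ has first letter $a_i$ for each $i$, and that the profile of $u_p$ is permitted. Suppose also that, for each $l$, some directed $\ltr$-path starts at $u_p$, spells $\omega_l$ by the last letters of its later vertices, and ends at a vertex with the mark $X_l$. Then $u_0$ has the mark $X$.
\end{enumerate}

A violation of~\ref{C1} is a homomorphic image of a single arc, and a violation of~\ref{C3} is a homomorphic image of an oriented tree. Each of~\ref{T1}--\ref{T5} is described by an oriented forest with no directed path between $y$ and $y'$. Adding one arc between $y$ and $y'$ to this forest gives a pattern. Listing all choices of types, labels and directions, we obtain a finite set $\cG_\bd$ of patterns such that a labeled digraph is $\cG_\bd$-free if and only if it satisfies~\ref{C1}--\ref{C3}.

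We define an infinite $\cG_\bd$-free digraph $H_\bd$. Its vertices are
\begin{itemize}
\item all words $u$, each with its own profile and with the marks $X$ for which $X(u)$ is derivable;
\item a leaf $(u,i)$ of type $i$ for each word $u$ and each $1\le i\le d_{|u|}$;
\item one \emph{reserve} vertex of each type in $\Theta$.
\end{itemize}
The $\ltr$-arcs go from the reserve source vertex to $\varnothing$, from $u$ to each $ua$, and from $u$ to each $(u,i)$. The $\lr$-arcs go from $av$ to $va^+$, where $a$ is a letter and $a^+=a+1\bmod M$. They define a permutation without fixed points on the words of each positive length. All ordered pairs are $\lb$-arcs, except for the loops at non-reserve vertices.

In $H_\bd$, the relation $\rightsquigarrow$ deletes the first letter. Hence twins are equal and are not reserve vertices, which gives~\ref{C2}. Condition~\ref{C1} follows from Lemma~\ref{lem:rules}(i), and~\ref{C3} holds by the choice of marks.

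\subsection{The exact cost}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
Fix $\mu\in\mathcal B$. The sum in~\eqref{eq:cost} equals $(w+2\tau)Z^2-\Gamma(H,x)$, where
\[
\Gamma(H,x)=\sum_{\sigma\in\Sigma}\mu_\sigma\sum_{(u,v)\in A_\sigma}x_ux_v-bZ^2 .
\]
We must show that $\sup\Gamma=\tau^2\zeta^2\gamma_0$.

For a square-summable vector $x$ indexed by the words, put
\[
Q(x)=2\tau\zeta x_\varnothing+2\tau\sum_{u,a}x_ux_{ua}-\sum_u\lambda_{|u|}x_u^2 .
\]
Let $h_{-1}=\zeta$ and $h_n=\tau\gamma_nh_{n-1}$ for $n\ge0$, and write $h_u=h_{|u|}$ for a word $u$. Then
\begin{equation}\label{eq:decay}
0<h_n\le\frac{h_{n-1}}{8M}\qquad\text{and}\qquad\sum_uh_u<10^{-4}.
\end{equation}
By~\eqref{eq:cf}, we have $\lambda_nh_n=\tau h_{n-1}+M\tau h_{n+1}$. So $h$ is a stationary point of $Q$, and $Q(h)=\tau\zeta h_0=\tau^2\zeta^2\gamma_0$. Since $2\sum_{u,a}e_ue_{ua}\le(M+1)\|e\|_2^2$, the bounds~\eqref{eq:numbers} give
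\begin{equation}\label{eq:concave}
Q(h+e)\le Q(h)-\tfrac34\|e\|_2^2 .
\end{equation}

\smallskip
\noindent\textbf{Proving $\sup\Gamma\ge Q(h)$.}
In $H_\bd$, give weight $h_u$ to the word $u$ and weight $\tau h_u/b$ to each leaf $(u,i)$. By~\eqref{eq:decay}, this uses less than $\mu_\theta$ on each type $\theta$. Put the remaining weight on the reserve vertices. Each leaf at $u$ contributes $\kappa h_u^2$ to $\Gamma$, and the $\lr$-arcs contribute $w\sum_{u\ne\varnothing}h_u^2$. Hence $\Gamma=Q(h)$. To obtain finite digraphs, keep only the words of length at most $n$ and their leaves, move the deleted weight to the reserve vertices, and let $n\to\infty$.

\smallskip
\noindent\textbf{Proving $\sup\Gamma\le Q(h)$.}
Let $H$ be finite and $\cG_\bd$-free. We relax the constraints on $x$, requiring only that the source vertices have total weight $\zeta$ and the other vertices have total weight $Z-\zeta$. As in~\cite{MS}, choose a maximizer of $\Gamma(H,x)$ with minimal support, and delete the vertices of weight zero. If there were no arc between two distinct non-source vertices, then $\Gamma$ would be convex along the line that moves weight between them, and we could shrink the support. By~\ref{C2}, twins are therefore equal.

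Call a non-source vertex \emph{active} if it lies on a $\ltr$-arc or an $\lr$-arc. An active vertex is its own twin and so has no loop. Thus
\begin{equation}\label{eq:gamma}
\Gamma\le2\tau\sum_{(u,v)\in A_\ltr}x_ux_v+w\sum_{(u,v)\in A_\lr}x_ux_v-b\sum_{v\text{ active}}x_v^2 .
\end{equation}
By~\ref{T1}, at most one vertex $o$ receives a $\ltr$-arc from a source vertex. Let $T$ be the set of word vertices reachable from $o$ along $\ltr$-arcs, with $T=\emptyset$ if there is no such $o$. By~\ref{C1}, \ref{T2} and~\ref{T3}, reading last letters along these paths identifies $T$ with a prefix-closed set of words. Each vertex of $T$ has the profile of its word. Let $O$ be the set of the other active word vertices. There is no $\ltr$-arc between $T$ and $O$. Put $x_u=0$ for the words $u\notin T$.

Call a word \emph{faulty} if it is not in $T$, or if it is a nonempty word of $T$ with no $\lr$-out-neighbor in $T$. Let $\mathcal E$ be the set of words $u\in T$ with more than $d_{|u|}$ leaves as $\ltr$-out-neighbors.

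\begin{claim}\label{cl:fault}
For every $u\in\mathcal E$, the set $S(u)$ contains a faulty word.
\end{claim}

\begin{proof}
We first show that $av\rightsquigarrow v$ in $H$ whenever $a$ is a letter and no prefix of $av$ or of $v$ is faulty. The $\lr$-out-neighbor of $av$ is a non-root vertex of $T$, so $av\rightsquigarrow y$ for some $y\in T$. If $v=\varnothing$, then $y=\varnothing$ by~\ref{T4}. If $v=v'a'$, then $av'\rightsquigarrow v'$ by induction, and $y=v$ by~\ref{T5}.

Now take a derivation whose support has no faulty word. For each of its steps, the paths required in~\ref{C3} are present in $H$. By induction, every derived statement $X(z)$ forces the vertex $z$ to have the mark $X$. So if $u$ is nonempty and $S(u)$ has no faulty word, then $u$ has the marks $\mathsf N_i$ for all $i>d_{|u|}$. By~\ref{C1} and~\ref{T2}, this implies $u\notin\mathcal E$. Also $\varnothing\notin\mathcal E$ by~\ref{C1}.
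\end{proof}

Claim~\ref{cl:fault}, Lemma~\ref{lem:rules}(ii) and~\eqref{eq:decay} give
\begin{equation}\label{eq:charge}
\sum_{u\in\mathcal E}h_u^2\le\sum_{z\text{ faulty}}h_z^2\sum_{j\ge0}\frac{(2j+1)M^{2j}}{(8M)^{2j}}\le2\sum_{z\text{ faulty}}h_z^2 .
\end{equation}

We now estimate~\eqref{eq:gamma}. An active leaf $y$ lies on exactly one $\ltr$-arc $(u,y)$ and on no $\lr$-arc. It contributes $2\tau x_ux_y-bx_y^2\le\kappa x_u^2$, and each word vertex has at most $D$ leaves. Each vertex has at most one incoming and one outgoing $\lr$-arc. For an $\lr$-arc $(u,v)$ from $T$ to $O$, use $x_ux_v\le x_u^2/4+x_v^2$. For all other $\lr$-arcs, and for the $\ltr$-arcs inside $O$, use $x_ux_v\le(x_u^2+x_v^2)/2$. For $v\in O$, the resulting coefficient of $x_v^2$ is at most
\[
\tfrac32w+(M+1)\tau+\kappa D-b<0 .
\]
For a nonempty word $u\in T$, the $\lr$-arcs contribute at most $wx_u^2$, and at most $\frac34wx_u^2$ if $u$ is faulty. Therefore
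\begin{equation}\label{eq:final}
\Gamma\le Q(x)-\frac w4\sum_{z\text{ faulty}}x_z^2+\kappa D\sum_{u\in\mathcal E}x_u^2 .
\end{equation}
Write $x=h+e$ on the words. Using $x_u^2\le2h_u^2+2e_u^2$, then~\eqref{eq:charge}, and then $h_z^2\le2x_z^2+2e_z^2$, we obtain
\[
\sum_{u\in\mathcal E}x_u^2\le8\sum_{z\text{ faulty}}x_z^2+10\|e\|_2^2 .
\]
Since $8\kappa D<w/4$ and $10\kappa D<3/4$, the inequalities~\eqref{eq:concave} and~\eqref{eq:final} yield $\Gamma\le Q(h)$.
\end{proof}

\section{New values and undecidability}\label{sec:values}

In this section, we choose the digits so as to reach a prescribed density, and we prove Theorems~\ref{thm:undecidable} and~\ref{thm:values}. Write $\mathbf 0$ and $\mathbf D$ for the constant digit sequences, and denote concatenation by juxtaposition.

\begin{lemma}\label{lem:digits}
The following statements hold for every $\mu\in\mathcal B$.
\begin{enumerate}[label={\rm(\roman*)}]
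\item We have $f_{\mathbf 0}(\mu)>f_{\mathbf D}(\mu)$.
\item If $\bd$ and $\bd'$ agree in their first $n$ digits, then $|f_\bd(\mu)-f_{\bd'}(\mu)|\le2^{-n}$.
\item If $\be$ is a string of $n-1$ digits and $0\le j<D$, then $f_{\be(j+1)\mathbf 0}(\mu)-f_{\be j\mathbf D}(\mu)\ge10^{-21-7n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from the Lipschitz bound before~\eqref{eq:cf}. Let $\gamma_i$ and $\gamma_i'$ correspond to $\bd$ and $\bd'$. Then
\[
\gamma_i-\gamma_i'=\gamma_i\gamma_i'\bigl(\kappa(d_i-d_i')+M\tau^2(\gamma_{i+1}-\gamma_{i+1}')\bigr).
\]
Iterating this identity shows that $\gamma_i\ge\gamma_i'$ if $d_l\ge d_l'$ for all $l\ge i$, with strict inequality if one of these digits differs. This gives (i).

For (iii), take $\bd=\be j\mathbf D$ and $\bd'=\be(j+1)\mathbf 0$. Then $\gamma_{n+1}-\gamma'_{n+1}\ge0.81\kappa D$, and so
\[
\gamma_n-\gamma_n'\ge0.81\kappa\,(0.81DM\tau^2-1)\ge10^{-10}
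\]
by~\eqref{eq:numbers}. Each of the remaining $n$ steps multiplies the difference by at least $0.81M\tau^2\ge10^{-7}$. Finally, $\tau^2\zeta^2\ge10^{-11}$.
\end{proof}

Fix a positive multiple $K$ of $10^5$ with $K^3(f_{\mathbf 0}(\mu^0)-f_{\mathbf D}(\mu^0))\ge2$. We apply Section~\ref{sec:transfer} with $a=K\mu^0$. Let $\varrho=K\lfloor q^{1/3}\rfloor/q$, and let $\Delta_q$ be the set of probability vectors $m$ on $[q]$ with $|qm_i-1|\le0.01$ for all $i$. For $m\in\Delta_q$ we have $\mu(m)/\varrho\in\mathcal B$. For every digit sequence $\bd$, define
\[
\Phi_q(\bd)=\max_{m\in\Delta_q}\Bigl(1-\sum_{i=1}^qm_i^2-\varrho^3f_\bd\bigl(\mu(m)/\varrho\bigr)\Bigr).
\]
By Lemma~\ref{lem:balance}, the infimum defining $\beta_q(\cG)$ may be restricted to $\Delta_q$ once $q$ exceeds an absolute constant. Theorem~\ref{thm:compute} and homogeneity then give
\begin{equation}\label{eq:Phi}
\Phi_q(\bd)=1-\beta_q(\cG_\bd)=1-\frac1q-\frac{K^3f_\bd(\mu^0)+o(1)}{q^2}
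\end{equation}
for all efficient $\bd$. In particular, $\Phi_q(\mathbf D)-\Phi_{q+1}(\mathbf 0)\ge(1-o(1))/q^2$.

Fix an absolute constant $q_1\ge q_0(a)$ such that, for all $q\ge q_1$, the first equality in~\eqref{eq:Phi} holds and
\begin{equation}\label{eq:overlap}
0<\Phi_q(\mathbf 0)<1\qquad\text{and}\qquad\Phi_{q+1}(\mathbf 0)<\Phi_q(\mathbf D).
\end{equation}
Set
\[
I_q=\bigl(\Phi_q(\mathbf 0),\Phi_q(\mathbf D)\bigr),\qquad\alpha_0=\Phi_{q_1}(\mathbf 0),\qquad c=\alpha_0^{1/5}.
\]
The open intervals $I_q$ with $q\ge q_1$ cover $(\alpha_0,1)$. Indeed, $\Phi_q(\mathbf 0)\to1$, so for $\alpha\in(\alpha_0,1)$ there is a largest $q\ge q_1$ with $\Phi_q(\mathbf 0)<\alpha$. Then $\alpha\in I_q$ by~\eqref{eq:overlap}.

\begin{lemma}\label{lem:hit}
Fix $q\ge q_1$. Given a polynomial-time computable number $\alpha\in I_q$, one can compute an ordered $3$-graph $G$ with $\pord(G)=\alpha$.
\end{lemma}

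\begin{proof}
By~\eqref{eq:Phi} and Theorems~\ref{thm:transfer} and~\ref{thm:compute}, it suffices to produce an efficient $\bd$ with $\Phi_q(\bd)=\alpha$.

Suppose that we have chosen $\be=(d_1,\dots,d_{n-1})$ with $\Phi_q(\be\mathbf 0)\le\alpha\le\Phi_q(\be\mathbf D)$. This holds for $n=1$. Put
\[
L_j=\Phi_q(\be j\mathbf 0),\qquad U_j=\Phi_q(\be j\mathbf D),\qquad\eta=\varrho^310^{-21-7n}.
\]
Then $L_0\le\alpha\le U_D$, and $U_j\ge L_{j+1}+\eta$ for $j<D$ by Lemma~\ref{lem:digits}(iii). Compute rationals $\delta_j$ within $\eta/2$ of $\alpha-L_j$. Let $d_n$ be the largest $j\in[D]$ with $\delta_j\ge\eta/2$, or $0$ if there is none. Then $L_{d_n}\le\alpha$. If $d_n<D$, then $\alpha<L_{d_n+1}+\eta\le U_{d_n}$. So the inequalities persist, and Lemma~\ref{lem:digits}(ii) gives $\Phi_q(\bd)=\alpha$.

It remains to bound the running time. Step $n$ needs $\alpha$ and the numbers $L_j$ to $O(n)$ binary places. To approximate $L_j$, truncate the continued fraction~\eqref{eq:cf} at depth $O(n)$. The function to be maximized becomes a quotient of two polynomials in $m$, with positive denominator on $\Delta_q$. Their degrees and the bit lengths of their coefficients are polynomial in $n$, and the number $q$ of variables is fixed. In a fixed number of variables, the solvability of a system of polynomial inequalities over the reals is decidable in polynomial time~\cite{Ren}. So bisection finds the maximum to the required accuracy in time polynomial in $n$. A program and a time bound for $\bd$ are obtained explicitly from those for $\alpha$.
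\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Let $\alpha\in(c^k,1)$ be polynomial-time computable, and let $m=\lfloor k/3\rfloor$. Since $m\ge k/5$, we have $\alpha>\alpha_0^m$. Thus $\alpha^{1/m}$ lies in some $I_q$ with $q\ge q_1$, and it is polynomial-time computable. Lemma~\ref{lem:hit} gives an ordered $3$-graph $G$ with $\pord(G)=\alpha^{1/m}$. Corollary~\ref{cor:power} gives a $k$-graph $F$ with $\pi_{k-2}(F)=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
As above, let $m=\lfloor k/3\rfloor$ and fix $q\ge q_1$ with $\alpha^{1/m}\in I_q$. Fix a rational $\eps>0$ with $(\alpha+\eps)^{1/m}\in I_q$. With $e$ denoting Euler's number, define
\[
\alpha_{\mathsf M}=
\begin{cases}
\alpha+\eps\,2^{-t}/e&\text{if $\mathsf M$ halts after exactly $t$ steps},\\
\alpha&\text{if $\mathsf M$ never halts}.
\end{cases}
\]
To find $\alpha_{\mathsf M}$ to $n$ binary places, it suffices to run $\mathsf M$ for $n+O(1)$ steps. So from $\mathsf M$ we can write down a program and a polynomial time bound for $\alpha_{\mathsf M}^{1/m}\in I_q$. By Lemma~\ref{lem:hit} and Corollary~\ref{cor:power}, we can compute a $k$-graph $F_{\mathsf M}$ with $\pi_{k-2}(F_{\mathsf M})=\alpha_{\mathsf M}$. The theorem follows from the transcendence of $e$ and the undecidability of the halting problem.
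\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that exact values of $\pi_{k-2}$ cannot be determined by an algorithm. They can, however, be approximated. For a finite family $\cF$, let $p_n$ be the largest density of a $k$-palette with $n$ colors that colors no member of $\cF$. Sampling $n$ colors with repetition from an arbitrary palette that colors no member of $\cF$, and using Theorem~\ref{thm:palette}, we get
\[
p_n\le\pi_{k-2}(\cF)\le p_n+\frac1n\binom k2 .
\]
Thus every member of $\Pi^{(k)}_{\rm u,fin}$ can be computed to $n$ binary places in time $2^{2^{O(n)}}$. So the hypothesis of Theorem~\ref{thm:values} can at best be relaxed to a weaker time bound.

We made no attempt to optimize $c$, and our value is extremely close to $1$. For $3$-graphs, the equation $\pi_1(F)=0$ is decidable~\cite{RRSv}, and all values below $4/27$ are algebraic~\cite{LL2}. This leaves a wide range open.

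\begin{problem}
Is the equation $\pi_1(F)=1/2$ decidable for $3$-graphs $F$? Does $\Pi^{(3)}_{\rm u}$ contain transcendental numbers arbitrarily close to $4/27$?
\end{problem}

Finally, the uniformity in Theorem~\ref{thm:finite} depends on the family. The question from~\cite{LSWZ} of whether $\Pi^{(k)}_{\rm u}=\Pi^{(k)}_{\rm u,fin}$ for a fixed $k\ge3$ is not settled by our results.

\begin{thebibliography}{99}

\bibitem{AH} F.~G. Abramson and L.~A. Harrington. Models without indiscernibles. \emph{J. Symbolic Logic}, 43:572--600, 1978.

\bibitem{BT} R.~Baber and J.~Talbot. New Tur\'an densities for 3-graphs. \emph{Electron. J. Combin.}, 19(2), 2012.

\bibitem{BG} J.~Brakensiek and V.~Guruswami. New hardness results for graph and hypergraph colorings. In \emph{31st Conference on Computational Complexity}, 2016.

\bibitem{Buc} M.~Buci\'c. The uniform Tur\'an density of the tetrahedron. arXiv:2609.11802, 2026.

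\bibitem{CKS} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J. ACM}, 28:114--133, 1981.

\bibitem{ESi} P.~Erd\H{o}s and M.~Simonovits. A limit theorem in graph theory. \emph{Studia Sci. Math. Hungar.}, 1:51--57, 1966.

\bibitem{ESo} P.~Erd\H{o}s and V.~T. S\'os. On Ramsey--Tur\'an type theorems for hypergraphs. \emph{Combinatorica}, 2:289--295, 1982.

\bibitem{ESt} P.~Erd\H{o}s and A.~H. Stone. On the structure of linear graphs. \emph{Bull. Amer. Math. Soc.}, 52:1087--1091, 1946.

\bibitem{FG} P.~C. Fishburn and R.~L. Graham. Lexicographic Ramsey numbers. \emph{J. Combin. Theory Ser. A}, 62:280--298, 1993.

\bibitem{GKV} R.~Glebov, D.~Kr\'al', and J.~Volec. A problem of Erd\H{o}s and S\'os on 3-graphs. \emph{Israel J. Math.}, 211:349--366, 2016.

\bibitem{GL} D.~Greenwell and L.~Lov\'asz. Applications of product colouring. \emph{Acta Math. Acad. Sci. Hungar.}, 25:335--340, 1974.

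\bibitem{KKLLSW} B.~Kielak, D.~Kr\'al', A.~Lamaison, H.~Liu, X.~Shu, and Z.~Wu. Solution of uniform Tur\'an's Tetrahedron Problem. arXiv:2609.08336, 2026.

\bibitem{KPSS} D.~King, S.~Piga, M.~Sales, and B.~Sch\"ulke. On possible uniform Tur\'an densities. arXiv:2504.21220, 2025.

\bibitem{KKLT} D.~Kr\'al', F.~Ku\v{c}er\'ak, A.~Lamaison, and G.~Tardos. Uniform Tur\'an density -- palette classification. arXiv:2505.17325, 2025.

\bibitem{Lam} A.~Lamaison. Palettes determine uniform Tur\'an density. arXiv:2408.09643, 2024.

\bibitem{LL1} H.~Li and X.~Liu. Turing universality, computability, and incompleteness in hypergraph Tur\'an theory. arXiv:2609.04295, 2026.

\bibitem{LL2} H.~Li and X.~Liu. On the structure of uniform Tur\'an densities. arXiv:2610.07049, 2026. Expanded under the title \emph{On possible Tur\'an densities under general uniformity conditions}.

\bibitem{LLP} H.~Li, X.~Liu, and O.~Pikhurko. Intervals of uniform Tur\'an densities. arXiv:2608.04790, 2026.

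\bibitem{LSWZ} H.~Lin, G.~Sun, G.~Wang, and W.~Zhou. Uniform Tur\'an densities of $k$-uniform hypergraphs. arXiv:2605.15105, 2026.

\bibitem{LP} X.~Liu and O.~Pikhurko. Intervals of hypergraph Tur\'an densities. arXiv:2605.25914, 2026.

\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Partitions of finite relational and set systems. \emph{J. Combin. Theory Ser. A}, 22:289--312, 1977.

\bibitem{Pik} O.~Pikhurko. On possible Tur\'an densities. \emph{Israel J. Math.}, 201:415--454, 2014.

\bibitem{RRSv} C.~Reiher, V.~R\"odl, and M.~Schacht. Hypergraphs with vanishing Tur\'an density in uniformly dense hypergraphs. \emph{J. Lond. Math. Soc.}, 97:77--97, 2018.

\bibitem{RRSm} C.~Reiher, V.~R\"odl, and M.~Schacht. On a generalisation of Mantel's theorem to uniformly dense hypergraphs. \emph{Int. Math. Res. Not.}, 2018(16):4899--4941, 2018.

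\bibitem{RRSq} C.~Reiher, V.~R\"odl, and M.~Schacht. On a Tur\'an problem in weakly quasirandom 3-uniform hypergraphs. \emph{J. Eur. Math. Soc.}, 20:1139--1159, 2018.

\bibitem{Ren} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part~I. \emph{J. Symbolic Comput.}, 13:255--299, 1992.

\bibitem{RS} V.~R\"odl and A.~Sidorenko. On the jumping constant conjecture for multigraphs. \emph{J. Combin. Theory Ser. A}, 69:347--357, 1995.

\bibitem{She} J.~B. Shearer. On the distribution of the maximum eigenvalue of graphs. \emph{Linear Algebra Appl.}, 114/115:17--20, 1989.

\end{thebibliography}

\end{document}
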